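\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
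\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Non-tempered cusp forms on exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the naive Ramanujan conjecture fails for every
quasi-split exceptional group over every number field, including split
$E_6$, $E_7$ and $E_8$. The counterexamples are obtained by globalizing
distinguished supercuspidal representations. They are supercuspidal at
one prescribed finite place, and non-tempered at all the other finite
places where the group is unramified.
\end{abstract}

\section{Introduction}

\paragraph{The naive Ramanujan conjecture.}
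Let $k$ be a number field with ring of adeles $\BA$, and $G$ a
quasi-split absolutely almost simple group over $k$. Let
$\pi=\otimes_w\pi_w$ be a cuspidal automorphic representation of
$G(\BA)$. When $G$ is split of type $A$, the Ramanujan conjecture
predicts that every $\pi_w$ is tempered. The same assertion for a
general $G$ is known as the naive Ramanujan conjecture. Kurokawa
\cite{ku} and Howe and Piatetski-Shapiro \cite{hps} found that it is
false for groups of small rank such as $\mathrm{Sp}_4$.

Arthur's conjectures \cite{ar89} attribute such failures to a nontrivial
homomorphism from $\SL_2(\BC)$ to the dual group $\wh G$. Suppose that
$G$ is split, and let $q_w$ be the cardinality of the residue field at
$w$. The simplest homomorphism is the one attached to a root. In that
case the Satake parameters $s_w$ of $\pi$ should satisfy
\begin{equation}\label{equ. root}
\alpha(s_w)=q_w\quad\textrm{for some root $\alpha$ of $\wh G$},
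\end{equation}
as they do for the Saito-Kurokawa lifts. It is easy to find non-tempered
representations in the residual spectrum. The difficulty is to find
cuspidal ones.

\begin{ques}\label{ques. main}
Let $G$ be of exceptional type. Is there a cuspidal automorphic
representation $\pi$ of $G(\BA)$ such that $\pi_w$ is non-tempered for
almost all $w$?
\end{ques}

For classical groups, examples come from theta lifting and from the
endoscopic classification \cite{ar13}. Theta lifting also gives examples
for $G_2$ \cite{rs,ggj} and for triality forms of $D_4$ \cite{gs}, and
lifts from $G_2$ to $F_4$ are studied in \cite{grs}. Kim and Yamauchi
\cite{ky} construct an Ikeda type lift on a non-split form of $E_7$ by
means of its tube domain. Burger, Li and Sarnak \cite{bls} use subgroups
to exhibit non-tempered points in the automorphic spectrum, but their
method does not give cuspidality for isotropic groups. For the split
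groups of types $E_6$, $E_7$ and $E_8$ we know of no earlier answer to
Question \ref{ques. main}.

\paragraph{Main results.}
We answer Question \ref{ques. main} for all quasi-split exceptional
groups. Fix any finite place $v$ of $k$, and a compact open subgroup
$K=\prod_{w\neq v}K_w$ of the group of finite adelic points of $G$ away
from $v$. We take $K_w$ hyperspecial whenever $G$ is unramified over
$k_w$.

\begin{thm}\label{thm. main}
Let $G$ be quasi-split of type $G_2$, $F_4$, $D_4$, $E_6$, $E_7$ or
$E_8$. There are infinitely many cuspidal automorphic representations
$\pi$ of $G(\BA)$ with the following properties.
\begin{enumerate}
\item $\pi_v$ is supercuspidal, and $\pi_w^{K_w}\neq0$ for every finite
place $w\neq v$.
\item $\pi_w$ is not generic for any finite place $w$.
\item If $w\neq v$ is finite and $G$ is unramified over $k_w$, then
$\pi_w$ is not tempered. If $G$ is split over $k_w$, then
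(\ref{equ. root}) holds.
\end{enumerate}
\end{thm}

For groups of type $E$ we can show that (\ref{equ. root}) is the only
algebraic constraint on these representations at a given place. Let
$\wh T$ be a maximal torus of $\wh G$ with Weyl group $W$. Let
$\CD_w\subset\wh T/W$ be the hypersurface defined by (\ref{equ. root}).

\begin{thm}\label{thm. density}
Let $G$ be split of type $E_6$, $E_7$ or $E_8$, and let $w\neq v$ be a
finite place. As $\pi$ runs over the cuspidal representations with the
properties in Theorem \ref{thm. main}, the Satake parameters of the
$\pi_w$ are Zariski dense in $\CD_w$.
\end{thm}

This is the behaviour expected of Arthur parameters whose $\SL_2$ is a
root subgroup, with centralizer of type $A_5$, $D_6$ or $E_7$
respectively. We do not construct such parameters, and we make no
assertion about the archimedean components of $\pi$.

Our method has a parallel in an argument of Zhang \cite{zh}, based on the
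theory of Hakim and Murnaghan \cite{hm}. He shows by Mackey theory that
a regular depth-zero supercuspidal representation is distinguished by a
Galois symmetric subgroup $H$ only if its inducing datum $(S,\chi)$ can
be conjugated so that the elliptic torus $S$ is Galois stable and $\chi$
is trivial on $S\cap H$. He then deduces a constraint on the Langlands
parameter. Loose analogues of these two steps occur here at different places.
At $v$ we go in the opposite direction: we build an elliptic inducing
datum that is compatible with a subgroup $H$. At the other places,
distinction by $H$ constrains the parameter. For the constraint to be
non-temperedness, the torus $S$ has to be replaced by an anisotropic
group which is \emph{not abelian}.

To be precise, write $\pair{\ ,\ }$ for the Killing form of $\fg$. A
\emph{period datum} is a pair $(H,f)$, where $H$ is a connected
$k$-subgroup of $G$ with no nontrivial homomorphism to $\mathbb G_m$,
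and $f\in\fg(k)$ is such that $\pair{f,\cdot}|_{\fh}$ is the
differential of a homomorphism $\ell:H\to\mathbb G_a$. We allow $f=0$.
We call an element of $\fg(k_v)$ \emph{anisotropic} if it lies in no
proper parabolic subalgebra defined over $k_v$. Consider two conditions.
\begin{itemize}
\item[(R)] No element of $f+\fh^\perp$ is regular, even over $\bar k$.
\item[(A)] The set $f+\fh^\perp(k_v)$ contains an anisotropic element.
\end{itemize}

\begin{thm}\label{thm. criterion}
Let $G$ be quasi-split and absolutely almost simple, and $(H,f)$ a
period datum satisfying {\rm(R)} and {\rm(A)}. Then there are infinitely
many cuspidal automorphic representations $\pi$ with the properties in
Theorem \ref{thm. main} such that, for some nontrivial character $\psi$
of $\BA/k$, the period
$$\Phi\longmapsto\int_{H(k)\bs H(\BA)}\Phi(h)\,\psi(\ell(h))^{-1}\,dh$$
is nonzero on $\pi$.
\end{thm}

The two conditions pull in opposite directions. For split type $A$ they
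are incompatible, since anisotropic elements are regular there. We show
that they can be met together in every exceptional type. For $E_6$,
$E_7$ and $E_8$ the group $H$ is the semidirect product of $G_2$ with a
unipotent group.

The tools behind Theorem \ref{thm. criterion} are known. The inducing
characters are those of Howe's Kirillov theory \cite{ho}, used much as
in \cite{bp}. The globalization is that of Prasad and Schulze-Pillot
\cite{psp}. The incompatibility of (R) with genericity is proved by a
standard orbit argument; compare \cite{pr,gos}. That the generic
stabilizer on $\fh^\perp$ should govern the Arthur $\SL_2$ is part of
the program of Sakellaridis and Venkatesh \cite{sv}. The $G_2$-periods
that we use were studied for residual representations by Jiang \cite{ji}
on $D_4$ and by Pollack, Wan and Zydor \cite{pwz} on $E_6$. Our
contribution is to verify (A) for these periods and their analogues over
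every $p$-adic field, and to draw the consequences above.

\paragraph{Organization of this article.}
In \S\ref{sec. data} we construct period data satisfying (R) and (A).
The case of type $E$ is reduced there to a computation in $D_4$ with a
quaternion division algebra. In \S\ref{subsec. local} we translate the
two conditions into statements about local representations, and in
\S\ref{subsec. proof} we prove Theorem \ref{thm. criterion}. Theorems
\ref{thm. main} and \ref{thm. density} are deduced in
\S\ref{subsec. consequences}.

\paragraph{Notation and conventions.}
The letter $F$ denotes a finite extension of $\mathbb Q_p$, with $p$
arbitrary. Lie algebras are denoted by gothic letters, and $\perp$
refers to the Killing form. We write $\fg^Y$ for the centralizer of $Y$.
An element $Y$ is regular if $\dim\fg^Y$ is the rank of $\fg$. The
regular elements form a Zariski open set, and their centralizers are
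abelian \cite{ko}.

Representations of $p$-adic groups are smooth and complex. Such a
representation is generic if it has a nonzero Whittaker functional for
some non-degenerate character. We write $\Ind$ for normalized parabolic
induction, $r_P$ for the normalized Jacquet functor, $\ind$ for compact
induction, and $R$ for right translation.

\section{Period data}\label{sec. data}

\subsection{Anisotropic elements}

\begin{lem}\label{lem. anisotropic}
Let $G$ be semisimple over $F$. The anisotropic elements form an open
subset of $\fg(F)$, stable under $G(F)$ and $F^\times$. An element is
anisotropic if and only if it is semisimple and its centralizer contains
no nontrivial split torus.
\end{lem}

\begin{proof}
There are finitely many conjugacy classes of parabolic $F$-subgroups
$P$, and each $G(F)/P(F)$ is compact. Hence the union of the proper
parabolic subalgebras is closed. The stability is clear.

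A semisimple element of a proper parabolic subalgebra lies in one of its
Levi subalgebras, so it is centralized by a nontrivial split torus.
Conversely, an element centralized by such a torus lies in a proper
parabolic subalgebra. Finally, an element with nilpotent part $N\neq0$
commutes with $N$, so it lies in the Jacobson-Morozov parabolic
subalgebra of $N$.
\end{proof}

In the rest of this section we take $F=k_v$.

\subsection{Types $G_2$ and $F_4$}

For a maximal $k$-torus $T$ of $G$, let $H_T$ be the subgroup generated
by the long root groups of $T$. It is defined over $k$ and contains $T$.
It is semisimple, of type $A_2$ or $D_4$ respectively.

\begin{prop}\label{prop. long roots}
Let $G$ be of type $G_2$ or $F_4$. For a suitable $T$, the period datum
$(H_T,0)$ satisfies {\rm(R)} and {\rm(A)}.
\end{prop}

\begin{proof}
Write $H=H_T$. The pair $(\dim\fh,\dim\fh^\perp)$ is $(8,6)$ or
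$(28,24)$, so the difference is the rank of $G$. Let $Y\in\fh^\perp$ be
nonzero. Since $[\fh,Y]\subset\fh^\perp$, the dimension of
$\fh\cap\fg^Y$ is at least the rank. Moreover $Y$ lies in $\fg^Y$ but
not in $\fh$. So $Y$ is not regular, and (R) holds for every $T$.

Put $d=2$ for $G_2$ and $d=3$ for $F_4$. The group $G$ is split over
$F$, and contains a subgroup $S_0=(\SL_d\times\SL_d)/\mu_d$ of maximal
rank. The roots of the first factor are long, those of the second are
short, and $\mu_d$ maps isomorphically onto the center of each factor.
By Kneser's theorems \cite{kn}, $H^1(F,G)$ is trivial and
$H^1(F,S_0)\to H^2(F,\mu_d)$ is bijective. Twisting by a nontrivial
class in $H^1(F,S_0)$, we obtain an $F$-subgroup $S$ of $G$ whose two
factors are the norm one groups of division algebras of degree $d$. In
particular $S$ is anisotropic.

Let $T_v$ be a maximal $F$-torus of $S$. Choose a nonzero $Y$ in the
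second factor of $\fs(F)$, orthogonal to $\ft_v$. Then $Y$ is a sum of
short root vectors for $T_v$, so it is orthogonal to the Lie algebra of
$H_{T_v}$. As a nonzero element of trace zero in a division algebra, $Y$
is semisimple, with nonzero eigenvalues $y_1,\dots,y_d$ of sum zero.

Over $\bar F$, the second factor acts on $\fg/\fs$ by copies of
$\mathrm{Sym}^3$ of the standard representation if $d=2$, and by copies
of $\mathrm{Sym}^2$ and its dual if $d=3$. So the eigenvalues of $Y$ on
$\fg/\fs$ are $\pm y_1,\pm3y_1$ in the first case, and
$\pm y_i,\pm2y_i$ in the second. None is zero. Hence $\fg^Y\subset\fs$,
and $Y$ is anisotropic by Lemma \ref{lem. anisotropic}.

Finally, approximate a regular element of $\ft_v(F)$ by an element of
$\fg(k)$. The centralizer $T$ of the latter is $G(F)$-conjugate to
$T_v$, so $H_T$ satisfies (A).
\end{proof}

\subsection{Types $D_4$, $E_6$, $E_7$ and $E_8$}\label{subsec. type E}

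\paragraph{The datum.}
Let $G$ be quasi-split of one of these types, with a pinning over $k$.
Its Dynkin diagram has a unique subdiagram of type $D_4$. Let $\fm_0$ be
the corresponding standard Levi subalgebra. Let $\fq$ be the subalgebra
of $[\fm_0,\fm_0]$ fixed by all six pinned automorphisms. It is the Lie
algebra of a split $k$-subgroup $Q$ of type $G_2$. Let $V_7$ be the
seven-dimensional representation of $Q$, and $G'$ the connected
centralizer of $Q$.

We recall the following classical decomposition \cite{dy,ti}. As a
representation of $Q\times G'$,
\begin{equation}\label{equ. decomposition}
\fg=\fq\oplus\fg'\oplus(V_7\otimes V'),
\end{equation}
and the three summands are mutually orthogonal. The group $G'$ and its
representation $V'$ are as follows.
$$\begin{array}{c|cccc}
G&D_4&E_6&E_7&E_8\\ \hline
G'&1&A_2&C_3&F_4\\
\dim V'&2&8&14&26
\end{array}$$
In each case the zero weight space of $V'$ has dimension $2$, and the
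nonzero weights of $V'$ are roots of $G'$.

The center of $\fm_0$ is a Cartan subalgebra of $\fg'$. The standard
parabolic subalgebra with Levi factor $\fm_0$ meets $\fg'$ in a Borel
subalgebra defined over $k$, so $G'$ is quasi-split. We also note the
following consequence of the description of the weights of $V'$.
\begin{itemize}
\item[$(*)$] If $Y_0\in\fg'$ is regular semisimple, then $\fg^{Y_0}$ is
geometrically conjugate to $\fm_0$ under $G'$. This conjugation fixes
$\fq$ pointwise.
\end{itemize}

Fix a principal $\fsl_2$-triple $(e,\eta,f)$ in $\fg'(k)$, which is zero
for type $D_4$. The element $\eta$ defines a grading
$\fg=\bigoplus_i\fg_i$ in which only even degrees occur, with
$f\in\fg_{-2}$. The kernel $V'^e$ of $e$ on $V'$ has the same dimension
as the zero weight space of $\eta$, namely $2$. Let $M$ be the
centralizer of $\eta$, and $U$ the unipotent group with Lie algebra
$\fu=\bigoplus_{i>0}\fg_i$. Set
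$$H=Q\ltimes U.$$
The form $\pair{f,\cdot}$ vanishes on $\fq$ and on $[\fu,\fu]$, and is
$Q$-invariant. Hence $(H,f)$ is a period datum, with
$\ell(q\exp Z)=\pair{f,Z}$ for $q\in Q$ and $Z\in\fu$. We have
$\fh^\perp=\fq^\perp\cap\bigoplus_{i\geq0}\fg_i$, and the affine space
$f+\fh^\perp$ is stable under $H$. By (\ref{equ. decomposition}), its
intersection with the Slodowy slice $f+\fg^e$ is
$$\Sigma=f+\fg'^e+(V_7\otimes V'^e).$$

\begin{lem}\label{lem. R}
The datum $(H,f)$ satisfies {\rm(R)}.
\end{lem}

\begin{proof}
We work over $\bar k$. Every element of $f+\bigoplus_{i\geq0}\fg_i$ is
$U$-conjugate to an element of $f+\fg^e$ \cite[Lemma 2.1]{gg}. So every
element of $f+\fh^\perp$ is conjugate to an element of $\Sigma$. Let
$j_1,j_2$ be a basis of $V'^e$, and write an element of $\Sigma$ as
$$Y=f+c+v_1\otimes j_1+v_2\otimes j_2,\qquad c\in\fg'^e,\quad
v_1,v_2\in V_7.$$
Then $\fg^Y$ contains the stabilizer of the pair $(v_1,v_2)$ in $\fq$.
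A generic pair generates a quaternion subalgebra of the octonions, and
its stabilizer is $\fsl_2$. Thus $\fg^Y$ is not abelian, and $Y$ is not
regular, on a dense subset of $\Sigma$. Since regularity is an open
condition, $\Sigma$ contains no regular element.
\end{proof}

\paragraph{Anisotropic elements in type $D_4$.}
The next lemma is the main point in the verification of (A).

\begin{lem}\label{lem. D4}
Let $\fd$ be a Lie algebra of type $D_4$ over $F$. Let $\fq\subset\fd$
be a split subalgebra of type $G_2$ which is geometrically the fixed
algebra of the pinned automorphisms. Then the orthogonal complement of
$\fq$ in $\fd(F)$ contains an anisotropic element.
\end{lem}

\begin{proof}
Let $D$ be the quaternion division algebra over $F$, and $D_0$ its
subspace of trace zero. Every octonion algebra over $F$ is split. So we
can realize $Q$ as the automorphism group of a Cayley-Dickson double
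$D\oplus D$. The involution $s=(1,-1)$ lies in $Q(F)$, and its
centralizer in $Q$ is $(\SL_1(D)\times\SL_1(D))/\mu_2$.

Over $\bar F$, the element $s$ is conjugate to $\theta^\vee(-1)$, where
$\theta$ is the highest root. So $\fd^s$ is the sum of four copies of
$\fsl_2$, attached to $\theta$ and to the three outer simple roots. The
$(-1)$-eigenspace of $s$ is the tensor product of their four standard
representations. The subalgebra $\fq^s$ is the sum of the first copy and
the diagonal in the other three. The Galois group preserves the first
copy and permutes the others, which defines a cubic \'etale $F$-algebra
$E$. Therefore
$$\fd^s=D_0\oplus(D_0\otimes E),\qquad
\fq^s=D_0\oplus(D_0\otimes1).$$
If $E_0\subset E$ is the subspace of trace zero, then $D_0\otimes E_0$
is orthogonal to $\fq$.

Over $\bar F$, an element $Y'$ of $D_0\otimes E_0$ is a triple
$(x_1,x_2,x_3)$ in $\fsl_2$ with sum zero. Let $\pm y_i$ be the
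eigenvalues of $x_i$. The eigenvalues of $Y'$ on $\fd/\fd^s$ are
$\pm y_1\pm y_2\pm y_3$. We have
$$y_3^2=y_1^2+y_2^2+\mathrm{tr}(x_1x_2).$$
So one of these eigenvalues vanishes only if
$\mathrm{tr}(x_1x_2)^2=4y_1^2y_2^2$, that is, only if the Gram
determinant of $x_1,x_2$ is zero. Hence there is a nonempty Zariski open
subset of $D_0\otimes E_0$ on which all the $y_i$ and all the
$\pm y_1\pm y_2\pm y_3$ are nonzero. For $Y'$ in this set, $Y'$ is
semisimple, and its centralizer in $\fd$ is the sum of $D_0$ and the
centralizer of $Y'$ in $D_0\otimes E$.

Suppose that every field factor of $E$ has odd degree. Then $D\otimes E$
is a product of division algebras, so this centralizer is anisotropic.

Otherwise $E=F\times E'$ with $E'$ a quadratic field. The projection
$E_0\to E'$ is bijective, and so is
$D_0\otimes E_0\to D_0\otimes E'\simeq\fsl_2(E')$. The elements whose
image is regular elliptic form a nonempty $p$-adically open set, which
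meets the Zariski open set above. For $Y'$ in the intersection the
centralizer is again anisotropic. In both cases Lemma
\ref{lem. anisotropic} applies.
\end{proof}

\paragraph{Descent to type $D_4$.}
We now perturb an elliptic element of $\fg'$ in the direction given by
Lemma \ref{lem. D4}.

\begin{prop}\label{prop. type E}
The datum $(H,f)$ satisfies {\rm(R)} and {\rm(A)}.
\end{prop}

\begin{proof}
Only (A) remains. The group $G'$ has an anisotropic maximal $F$-torus
\cite{kn}. The Kostant section $f+\fg'^e$ maps isomorphically onto the
adjoint quotient of $\fg'$ \cite{ko}, and stably conjugate regular
semisimple elements have isomorphic centralizers. So there is a regular
semisimple $Y_0\in f+\fg'^e(F)$ whose centralizer $T'$ in $G'$ is an
anisotropic torus. Put $\fl=\fg^{Y_0}$. By $(*)$ and
(\ref{equ. decomposition}),
$$\fl=\ft'\oplus\fd,\qquad\fd=\fq\oplus(V_7\otimes V'^{T'}),$$
where $(\fd,\fq)$ is as in Lemma \ref{lem. D4}. Choose
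$Y'\in(V_7\otimes V'^{T'})(F)$ which is anisotropic in $\fd$.

We claim that $V'=Y_0V'+V'^e$. Indeed, an element $x\in V'$ of degree
$i$ can be written as $fy+z$ with $y$ of degree $i+2$ and $z\in V'^e$.
Then $x-Y_0y-z=-(Y_0-f)y$ involves only degrees at least $i+2$, and the
claim follows by descending induction on $i$. Consequently there is
$Z\in(V_7\otimes V'^e)(F)$ whose projection to $\fl$ along $[Y_0,\fg]$
is $Y'$. For $\varepsilon\in F$, the element $Y_0+\varepsilon Z$ lies in
$\Sigma\subset f+\fh^\perp$.

The map $(N,X)\mapsto\Ad(\exp N)(Y_0+X)$ from $[Y_0,\fg]\times\fl$ to
$\fg$ has invertible differential at $(0,0)$. So for small
$\varepsilon$, the element $Y_0+\varepsilon Z$ is $G(F)$-conjugate to
$Y_0+X_\varepsilon$, where $X_\varepsilon\in\fl(F)$ and
$$X_\varepsilon=\varepsilon Y'+O(\varepsilon^2).$$
Let $X'_\varepsilon$ be the component of $X_\varepsilon$ in $\fd$. By
Lemma \ref{lem. anisotropic}, $X'_\varepsilon$ is anisotropic in $\fd$
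for small $\varepsilon\neq0$. For such $\varepsilon$ the element
$Y_0+X_\varepsilon$ is semisimple, and it acts invertibly on
$[Y_0,\fg]$. Its centralizer is therefore
$\ft'\oplus\fd^{X'_\varepsilon}$, which is the Lie algebra of an
anisotropic group. Hence $Y_0+\varepsilon Z$ is anisotropic.
\end{proof}

\section{Distinction}\label{sec. distinction}

Throughout this section $G$ is quasi-split and absolutely almost simple,
and $(H,f)$ is a period datum.

\subsection{Local fields}\label{subsec. local}

Let $F$ be the completion of $k$ at a finite place, and $\psi$ a
nontrivial character of $F$.

\paragraph{Distinguished supercuspidal representations.}
Suppose that $Y\in f+\fh^\perp(F)$ is anisotropic. Fix $t\in F^\times$
with $|t|<1$, and a lattice $\Lambda\subset\fg(F)$ over the integers of
$F$ with $[\Lambda,\Lambda]\subset\Lambda$. Let $\Lambda^*$ be the dual
lattice with respect to $\psi(\pair{\ ,\ })$. For large $n$, the set
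$J_n=\exp(t^{2n}\Lambda)$ is a compact open subgroup of $G(F)$. By the
Campbell-Hausdorff formula there is a constant $n_0$ such that
$$\log(\exp Z\exp Z')\in Z+Z'+t^{4n-n_0}\Lambda
\qquad(Z,Z'\in t^{2n}\Lambda).$$
Hence, for large $n$, the formula
$$\chi_n(\exp Z)=\psi\left(t^{-3n}\pair{Y,Z}\right)$$
defines a character of $J_n$.

\begin{lem}\label{lem. supercuspidal}
The following hold for all large $n$.
\begin{enumerate}
\item $\chi_n(h)=\psi(t^{-3n}\ell(h))$ for $h\in J_n\cap H(F)$.
\item If $N$ is the unipotent radical of a proper parabolic
$F$-subgroup, then $\chi_n$ is nontrivial on $J_n\cap N(F)$.
\item Every irreducible representation of $G(F)$ containing $\chi_n$ is
supercuspidal.
\end{enumerate}
Moreover, a given irreducible representation contains $\chi_n$ for only
finitely many $n$.
\end{lem}

\begin{proof}
Let $\exp Z\in J_n\cap H(F)$. Then $\exp(p^jZ)\in H(F)$ for all $j$, so
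$Z\in\fh$ and $\ell(\exp Z)=\pair{f,Z}=\pair{Y,Z}$. This is the first
assertion.

Suppose that $\chi_n$ is trivial on $J_n\cap N(F)$, and let $\fp$ be the
corresponding parabolic subalgebra. Since $\fn^\perp=\fp$, duality shows
that $Y+t^n\Lambda^*$ meets $\fp(F)$. For large $n$ this contradicts
Lemma \ref{lem. anisotropic}, and the bound on $n$ does not depend on
$N$.

Let $u$ be a nonzero $\chi_n$-eigenvector in an irreducible
representation $\pi$, and let $g\in G(F)$. By the second assertion,
applied to $g^{-1}Ng$, a subgroup of $N(F)$ acts on $\pi(g)u$ by a
nontrivial character. So $\pi(g)u$ has zero image in the Jacquet module
along $N$. These vectors span $\pi$, which is therefore supercuspidal.

For the last assertion, choose $m$ such that $\pi$ has a nonzero vector
fixed by $\exp(t^m\Lambda)$. If $\pi$ contains $\chi_n$, some translate
of this vector has a nonzero $\chi_n$-component. So $\chi_n$ is trivial
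on $\exp(t^{2n}\Lambda\cap\Ad(g)t^m\Lambda)$ for some $g$. By duality,
$Y+t^n\Lambda^*$ meets $\Ad(g)(t^{3n-m}\Lambda^*)$. If this happens for
infinitely many $n$, all homogeneous invariant polynomials of positive
degree vanish at $Y$. This is impossible, since $Y$ is semisimple and
nonzero.
\end{proof}

\paragraph{Distinction and genericity.}
Put $\xi=\psi\circ\ell$, and let $\CS=\ind_{H(F)}^{G(F)}\xi$. Note that
$H(F)$ is unimodular.

\begin{lem}\label{lem. non-generic}
Assume {\rm(R)}. If $\pi$ is an irreducible unitary representation of
$G(F)$ with $\Hom_{H(F)}(\pi,\xi)\neq0$, then $\pi$ is not generic.
\end{lem}

\begin{proof}
The representation $\pi$ embeds in the smooth induction of $\xi$. Taking
contragredients and complex conjugates, we see that $\pi$ is a quotient
of $\CS$. So it suffices to show that $\CS$ has no nonzero Whittaker
functional.

Let $B$ be a Borel $F$-subgroup with unipotent radical $N$, and
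$\vartheta$ a non-degenerate character of $N(F)$. Then
$\vartheta(\exp Z)=\psi(\pair{f_0,Z})$, where $f_0$ is a sum of nonzero
root vectors, one for each negative simple root. Every element of
$f_0+\fb$ is regular \cite{ko}.

Suppose that $\Hom_{N(F)}(\CS,\vartheta)\neq0$. By
\cite[Theorems 6.9 and 6.15]{bz}, a single $N(F)$-orbit on
$H(F)\bs G(F)$ then carries a nonzero $\vartheta$-equivariant
functional. All the stabilizers are unipotent, hence unimodular. So
there is $g\in G(F)$ with
$$\xi(gug^{-1})=\vartheta(u)\qquad
\textrm{for all }u\in N(F)\cap g^{-1}H(F)g.$$
This means that $f-\Ad(g)f_0$ is orthogonal to $\fh\cap\Ad(g)\fn$, that
is, it lies in $\fh^\perp+\Ad(g)\fb$. Thus $f+\fh^\perp$ meets
$\Ad(g)(f_0+\fb)$, contrary to (R).
\end{proof}

\begin{lem}\label{lem. unramified}
Suppose that $G$ is unramified over $F$. Let $\pi$ be an irreducible
representation with a nonzero vector fixed by a hyperspecial subgroup.
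If $\pi$ is not generic, it is not tempered. If in addition $G$ is split
over $F$, the Satake parameter of $\pi$ satisfies (\ref{equ. root}).
\end{lem}

\begin{proof}
Embed $\pi$ in the principal series attached to an unramified character
$\mu$. The image contains the spherical vector. By the formula of
Casselman and Shalika \cite[\S5]{cs}, the Whittaker functional for a
suitable character takes on this vector the value
$$\prod_{\alpha>0}\left(1-q^{-1}\mu(\alpha^\vee(\varpi))\right)$$
if $G$ is split. Here $\varpi$ is a uniformizer and $q$ the cardinality
of the residue field. In general the value is a product of factors
$1\pm q^{-m}\mu(a)$, with $m>0$ and $a$ in the maximal torus. If $\pi$
is not generic, one of the factors vanishes. So $\mu$ is not unitary,
and $\pi$ is not tempered. In the split case the vanishing is
(\ref{equ. root}).
\end{proof}

\subsection{Proof of Theorem \ref{thm. criterion}}\label{subsec. proof}

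Assume (R) and (A). The set $\ell(H(\BA)\cap K)$ is compact. So we can
choose a nontrivial character $\psi$ of $\BA/k$ which is trivial on
$c\,\ell(H(\BA)\cap K)$ for every $c\in k^\times$ that is a unit at all
finite places other than $v$. By the finiteness of the class number,
there is $t\in k^\times$ which is a unit at these places and satisfies
$|t|_v<1$. Form $(J_n,\chi_n)$ over $k_v$ with this $t$ and $\psi_v$,
and fix a large $n$. Put
$$\xi=\psi(t^{-3n}\ell),\qquad
\CP(\Phi)=\int_{H(k)\bs H(\BA)}\Phi(h)\,\xi(h)^{-1}\,dh.$$
The quotient $H(k)\bs H(\BA)$ has finite volume, so $\CP(\Phi)$ is
defined for every bounded continuous $\Phi$. The character $\xi$ is
trivial on $H(\BA)\cap K$. It agrees with $\chi_n$ on $H(k_v)\cap J_n$,
by Lemma \ref{lem. supercuspidal}.

Fix a finite place $w\neq v$, and let
$\CS_w=\ind_{H(k_w)}^{G(k_w)}\xi_w$. We have $\CS_w^{K_w}\neq0$. The
following proposition is the argument of \cite[\S4]{psp}, with a Hecke
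operator inserted for later use.

\begin{prop}\label{prop. globalization}
Let $z$ be an element of the Hecke algebra of $(G(k_w),K_w)$ which does
not annihilate $\CS_w^{K_w}$. Then there is a cuspidal automorphic
representation $\pi$ such that $\CP$ is nonzero on $\pi$, the component
$\pi_v$ contains $\chi_n$, the space $\pi^K$ is nonzero, and
$\pi_w(z)\neq0$.
\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(G(\BA))$, consider the Poincar\'e series
$$\Phi_\varphi(g)=\sum_{\gamma\in G(k)}\varphi(\gamma g).$$
It is smooth and compactly supported on $G(k)\bs G(\BA)$, and
$\varphi\mapsto\Phi_\varphi$ commutes with right translations.

Integration over $H(k_w)$ against $\xi_w^{-1}$ maps
$C_c^\infty(G(k_w))$ equivariantly onto $\CS_w$. So there are a right
$K_w$-invariant function $\varphi_w\in C_c^\infty(G(k_w))$ and
$g_w\in G(k_w)$ with
\begin{equation}\label{equ. local integral}
\int_{H(k_w)}\left(R(g_w)R(z)\varphi_w\right)(h)\,\xi_w(h)^{-1}\,dh
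\neq0.
\end{equation}
Let $\varphi_v$ be $\chi_n$ extended by zero. At each remaining finite
place $u$, let $\varphi_u$ be the characteristic function of $K_u$. Let
$\beta\geq0$ be a smooth function on $G(k\otimes\mathbb R)$ with
$\beta(1)>0$ and with small support, to be chosen below. Put
$$\varphi=\beta\otimes\bigotimes_{u<\infty}\varphi_u,\qquad
\mathsf T=R(g_w)R(z)R(\beta)\,\mathsf e,$$
where $\mathsf e$ is the projector onto the vectors that are fixed by
$K$ and transform under $J_n$ by $\chi_n$. Then
$\mathsf e\varphi=\varphi$.

We first check that $\Phi_\varphi$ is cuspidal. Let $N$ be the unipotent
radical of a proper parabolic $k$-subgroup. The second assertion of
Lemma \ref{lem. supercuspidal}, applied to $y^{-1}Ny$, gives
$\int_{N(k_v)}\varphi_v(xuy)\,du=0$ for all $x,y\in G(k_v)$. The
constant term of $\Phi_\varphi$ along $N$ is
$$\sum_{\gamma\in G(k)/N(k)}\int_{N(\BA)}\varphi(\gamma ug)\,du,$$
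so it vanishes.

Next we show that $\CP(\mathsf T\Phi_\varphi)\neq0$. Put
$\varphi'=\mathsf T\varphi$. Unfolding gives
\begin{equation}\label{equ. unfolding}
\CP(\mathsf T\Phi_\varphi)=\sum_{\gamma\in G(k)/H(k)}
\int_{H(\BA)}\varphi'(\gamma h)\,\xi(h)^{-1}\,dh.
\end{equation}
Since $H$ has no nontrivial homomorphism to $\mathbb G_m$, Chevalley's
theorem shows that it is the stabilizer of a vector $x_0$ in a
representation $V$ of $G$ over $k$. The term of $\gamma$ in
(\ref{equ. unfolding}) vanishes unless
$\gamma x_0\in\mathrm{supp}(\varphi')x_0$. The finite part of this
condition confines $\gamma x_0$ to a lattice in $V(k\otimes\mathbb R)$
which does not depend on $\beta$. If the support of $\beta$ is small
enough, the archimedean part then forces $\gamma x_0=x_0$.

So only the term $\gamma=1$ remains. It is the product of
(\ref{equ. local integral}), a positive volume coming from the other
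finite places, and an archimedean integral. The function $R(\beta)\beta$
is nonnegative, is positive at $1$, and has small support. Hence the
archimedean integral has positive real part once that support is small
enough. This proves the claim.

The operator $\mathsf T$ is convolution with a function in
$C_c^\infty(G(\BA))$. By the basic estimate for cusp forms \cite{go},
there is a constant $C$ with $\sup|\mathsf T\Phi|\leq C\|\Phi\|_2$ for
all $\Phi\in L^2_\cusp(G(k)\bs G(\BA))$. Thus $\CP\circ\mathsf T$ is a
nonzero continuous functional on $L^2_\cusp$. This space is a Hilbert
direct sum of irreducible representations, so $\CP\circ\mathsf T$ is
nonzero on one of them. That representation has all the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm. criterion}]
Let $\pi$ be given by Proposition \ref{prop. globalization}, for any
admissible choice of $z$, for instance the identity. By Lemma
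\ref{lem. supercuspidal}, $\pi_v$ is supercuspidal.

Let $u$ be any finite place. The vectors $R(\varphi)\Phi$, with
$\varphi\in C_c^\infty(G(\BA))$ and $\Phi\in\pi$, span a smooth
$\pi_u$-isotypic representation of $G(k_u)$. On it $\CP$ is a nonzero
$(H(k_u),\xi_u)$-equivariant functional. Hence
$\Hom_{H(k_u)}(\pi_u,\xi_u)\neq0$. Lemma \ref{lem. non-generic}, applied
with the additive character $x\mapsto\psi_u(t^{-3n}x)$, shows that
$\pi_u$ is not generic. Lemma \ref{lem. unramified} now gives the third
property in Theorem \ref{thm. main}.

Finally, let $n$ vary. By the last assertion of Lemma
\ref{lem. supercuspidal}, we obtain infinitely many inequivalent
components $\pi_v$.
\end{proof}

\subsection{Consequences}\label{subsec. consequences}

\begin{proof}[Proof of Theorem \ref{thm. main}]
Apply Theorem \ref{thm. criterion} to the period data of Propositions
\ref{prop. long roots} and \ref{prop. type E}.
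\end{proof}

\paragraph{Satake parameters.}
Now let $G$ be split of type $E_6$, $E_7$ or $E_8$, and let $(H,f)$ be
the datum of \S\ref{subsec. type E}. Put $F=k_w$ and $\CS=\CS_w$. The
Satake isomorphism identifies the Hecke algebra of $(G(F),K_w)$ with the
ring of regular functions on $\wh T/W$.

\begin{prop}\label{prop. support}
If an element $z$ of this algebra annihilates $\CS^{K_w}$, then $z$
vanishes on $\CD_w$.
\end{prop}

\begin{proof}
By $(*)$, the derived group of $M$ is of type $D_4$ and contains $Q$.
Let $P_M$ be a parabolic subgroup of $M$ with a Levi factor $L$ whose
only simple root is the branch node. The variety
$G_2\bs\mathrm{Spin}_8$ is spherical, and its monoid of highest weights
is generated by the three outer fundamental weights \cite{kr}. By the
local structure theorem \cite{blv}, $P_M$ therefore has an open orbit on
$Q\bs M$, and each stabilizer in this orbit projects isomorphically onto
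a subgroup of $L$ containing $L_\der$. The stabilizer has dimension
$\dim Q-\dim M/P_M=14-11=3$. Choose $m\in M(F)$ representing a point of
the open orbit, and let $L_0\subset L$ be the image of its stabilizer.
Then $L_0/L_\der$ is finite.

Let $\bar U$ be the unipotent group opposite to $U$, and put
$P=P_M\bar U$. This is a parabolic subgroup of $G$ with Levi factor $L$.
The double coset $H(F)mP(F)$ is open, and
$$P\cap m^{-1}Hm=P_M\cap m^{-1}Qm.$$
The character $\xi_w$ is trivial on $Q(F)$. So the functions in $\CS$
supported on this double coset form a $P(F)$-submodule whose Jacquet
module is $\ind_{L_0(F)}^{L(F)}1$.

Let $L^1\subset L(F)$ be the common kernel of the unramified characters,
and $A=\BC[L(F)/L^1]$. The group $L_0(F)$ is cocompact in $L^1$, so $A$
is a submodule of $\ind_{L_0(F)}^{L(F)}1$. By the exactness of the
Jacquet functor we obtain an injection
$$\iota:A\longrightarrow r_P(\CS).$$
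Let $\bar P$ be the parabolic subgroup opposite to $P$, and
$I=\Ind_{\bar P}^GA$. By Bernstein's second adjointness theorem
\cite{bu}, $\iota$ corresponds to a $G(F)$-map $\Psi:I\to\CS$. For
$a\in A$, the map $\Psi\circ a$ corresponds to $\iota\circ a$. Hence
\begin{equation}\label{equ. faithful}
\Psi\circ a=0\quad\Longrightarrow\quad a=0.
\end{equation}

The $A$-module $I^{K_w}$ is free of rank one, and $z$ acts on it by an
element $\bar z\in A$. The value of $\bar z$ at an unramified character
$\mu$ of $L(F)$ is the value of $z$ at the Satake parameter of
$\Ind_{\bar P}^G\mu$. These parameters fill out $\CD_w$. Indeed, in type
$E$ all roots of $\wh G$ are conjugate, and the kernel of each root on
$\wh T$ is connected. So we have to show that $\bar z=0$.

Let $I'\subset I$ be the $G(F)$-submodule generated by $I^{K_w}$. It is
stable under $A$. Since $z$ annihilates $\CS^{K_w}$, the map
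$\Psi\circ\bar z$ vanishes on $I^{K_w}$, hence on $I'$. For generic
$\mu$ the representation $\Ind_{\bar P}^G\mu$ is irreducible
\cite[Th\'eor\`eme 3.2]{sa}, so the fiber of $I/I'$ at $\mu$ is zero.
The module $I/I'$ is generated by its Iwahori-fixed vectors, and these
form a finitely generated $A$-module. By Nakayama's lemma, $I/I'$ is
annihilated by some nonzero $a\in A$. Then $\Psi\circ(\bar za)=0$, and
(\ref{equ. faithful}) gives $\bar za=0$. As $A$ is a domain, $\bar z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm. density}]
The Satake parameters in question lie in $\CD_w$, by the third property
in Theorem \ref{thm. main}. Let $z$ be a regular function on $\wh T/W$
which does not vanish identically on $\CD_w$. By Proposition
\ref{prop. support}, $z$ does not annihilate $\CS_w^{K_w}$. Proposition
\ref{prop. globalization} then gives a cuspidal representation $\pi$
with $\pi_w(z)\neq0$. As shown in the proof of Theorem
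\ref{thm. criterion}, $\pi$ has all the properties in Theorem
\ref{thm. main}. So $z$ does not vanish at all these Satake parameters.
\end{proof}

\end{document}
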